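\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Cones of multigraded pure resolutions]
{Universality of the cone of Betti diagrams of multigraded artinian
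modules with pure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boij and Fl{\o}ystad determined, for $n=2$, the cone generated by the
$\ZZ^n$-graded Betti diagrams of artinian modules whose resolutions are
pure of a given type in total degree. We show that for $n\ge4$ these cones
are universal: the cone of rank vectors of finite dimensional modules over
any finitely presented ring is a linear section of the cone of type
$(m,2m,m,\dots,m)$ for some $m$. So the cones depend on the characteristic,
and in characteristic zero there is a single type for which membership is
undecidable. For $n=3$ we describe the cones of the same types by explicit
inequalities. They have infinitely many extremal rays up to translation,
which answers a question of Boij and Fl{\o}ystad.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\kk[x_1,\dots,x_n]$. By the conjectures of Boij and S\"oderberg
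\cite{BS}, proved in \cite{EFW} and \cite{ES}, the cone of Betti diagrams of
graded artinian $S$-modules is spanned by the diagrams of pure resolutions
\[ S(-d_0)^{\beta_0}\leftarrow S(-d_1)^{\beta_1}\leftarrow\cdots
   \leftarrow S(-d_n)^{\beta_n}, \]
with one ray for each degree sequence. Call $\bfe=(d_1-d_0,\dots,d_n-d_{n-1})$
the \emph{type} of the resolution. If the modules are $\ZZ^n$-graded, the
multigraded Betti diagrams of the resolutions of type $\bfe$ generate a
rational cone $P(\bfe)$.

Fl{\o}ystad \cite{Fl} showed that all these diagrams are multiples $p\cdot s$
of one basic diagram $s$ by Laurent polynomials $p$. To describe $P(\bfe)$
is to say which $p$ occur. Boij and Fl{\o}ystad \cite{BF} did this for
$n=2$: the cone is given by linear inequalities, it has finitely many
extremal rays up to translation, and $P(m\bfe)$ is a direct sum of copies of
$P(\bfe)$. For $n=3$ they gave examples and asked whether the finiteness
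persists. In more variables a new phenomenon appears.

\begin{example}
Let $n=4$, and let $s$ be the diagram of the equivariant resolution
\[ S^4\leftarrow S^{10}\leftarrow S^{20}\leftarrow S^{20}\leftarrow S^6 \]
of type $(1,2,1,1)$. Regard diagrams of type $(2,4,2,2)$ as diagrams of type
$(1,2,1,1)$ with half-integral degrees. Lemma \ref{LemDefect} gives a $p$,
with exponents in $(\half,\half,0,0)+\ZZ^4$, such that no positive multiple
of $p\cdot s$ is a Betti diagram. Nevertheless $p\cdot s+s$ lies in
$P(2,4,2,2)$ by Lemma \ref{LemRepair}, although the two summands live on
different cosets of $\ZZ^4$.
\end{example}

So one diagram can repair another. When many defective diagrams have to
share their repairs, the cone acquires arbitrary complexity. Let $\Lambda$
be a finitely presented ring, not necessarily commutative, and let
$y_1,\dots,y_l\in\Lambda$. Let $K(\Lambda,y)\subseteq\QQ^{l+1}$ be the cone
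generated by the \emph{rank vectors}
\[ (\dim V,\ \rank y_1|_V,\dots,\rank y_l|_V) \]
of the finite dimensional $\kk\otimes\Lambda$-modules $V$. Our main result
is the following.

\begin{theoremA}
Let $n\ge4$. From $\Lambda$ and $y$ one can compute an integer $m$ and an
injective linear map $\Phi$ from $\QQ^{l+1}$ to the space of $\ZZ^n$-graded
diagrams such that, over every field $\kk$,
\[ \Phi(v)\in P(m,2m,m,\dots,m)\iff v\in K(\Lambda,y). \]
Every sufficiently large even $m$ can be used.
\end{theoremA}

\begin{corollaryB}
Let $n\ge4$ and write $P_m=P(m,2m,m,\dots,m)$.
\begin{enumerate}
\item[a.] Let $\kk$ have characteristic zero and let $\Sigma$ be a
recursively enumerable set of positive integers. There are $m$ and linearly
independent diagrams $\Phi_0,\Phi_1,\Phi_2$ whose span meets $P_m$ in the
cone generated by
\[ \Phi_0+N\Phi_1+N^2\Phi_2,\qquad N\in\Sigma. \]
In particular, for some $m$ the cone $P_m$ is not closed and its membership
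problem is undecidable, even within a fixed three-dimensional space of
diagrams.
\item[b.] Over any field, no algorithm decides from $m$ and a diagram
whether the diagram lies in $P_m$.
\item[c.] For every finite set of primes there are $m$ and a diagram which
lies in $P_m$ exactly when the characteristic of $\kk$ is in this set. The
same holds with ``is not in this set''.
\end{enumerate}
\end{corollaryB}

All these diagrams collapse to a single Boij--S\"oderberg ray when we take
total degrees. For this family of types the bound $n\ge4$ is sharp. Theorem
\ref{ThmThree} describes $P(m,2m,m)$ by five families of inequalities, and
shows that the finiteness question of \cite{BF} has a negative answer. We
also determine $P(e_1,e_2,1,\dots,1)$ for all $n$. For general types in
three variables the problem remains open.

Without purity, complicated extremal rays were found already in two
variables, by Eisenbud and Erman \cite{EE} and by Berkesch, Erman and
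Kummini \cite{BEK}. With purity the generators cannot be placed freely. The
diagram is determined by the Hilbert function, and the whole resolution must
be completed inside $n+1$ hyperplanes. Our work lies in doing this, in
Sections \ref{SecCone} and \ref{SecExist}.

The passage from rings to subspace arrangements is the classical von Staudt
construction. K\"uhne and Yashfe \cite{KY} combined it with Slobodskoi's
theorem to prove that multilinear representability of matroids is
undecidable, and part b follows their argument. Our arrangements are
weighted versions of those behind Haemers' bound \cite{Ha}, whose fractional
form depends on the characteristic \cite{BC}. Zero patterns of mutually
inverse matrices were encoded by positions of multigraded generators by
Bjerkevik, Botnan and Kerber \cite{BBK}, in their work on interleavings.

The paper is arranged as follows. Section \ref{SecPre} has preliminaries on
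complexes, on the types $(e_1,e_2,1,\dots,1)$, and on subspace arrangements.
In Section \ref{SecCone} we attach a diagram to an arrangement problem and
show that a resolution with this diagram yields a solution. In Section
\ref{SecExist} we construct a resolution from a solution, and deduce Theorem
A and Corollary B. Section \ref{SecThree} treats three variables.

\section{Preliminaries}\label{SecPre}

Let $\ep_1,\dots,\ep_n$ be the unit vectors, let $|a|$ be the sum of the
coordinates of $a$, and order vectors coordinatewise. We write a diagram as
the tuple of its Betti polynomials $B_i=\sum_a\beta_{i,a}t^a$. The notation
$f\ge0$ means that $f$ has nonnegative coefficients.

By taking direct sums, a diagram is in $P(\bfe)$ if and only if some
positive multiple of it is a Betti diagram. The cones $P(\bfe)$ and
$K(\Lambda,y)$ do not change under a finite field extension, since
restriction of scalars multiplies all dimensions by its degree. We shall
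choose points in nonempty Zariski open subsets of affine spaces. Over a
finite field these exist after a finite extension, so \emph{we may and do
assume that $\kk$ is infinite}.

\subsection{Complexes as matrices}
When studying the type $m\bfe$ we divide all degrees by $m$. The type is
then $\bfe$, the degrees lie in $\frac1m\ZZ^n$, and the variables are
$x_k^{1/m}$.

Omitting the monomials, a complex of multigraded free modules is a complex
of vector spaces $F_i=\bigoplus_aF_i(a)$ whose blocks
$\partial(b,a):F_i(a)\to F_{i-1}(b)$ vanish unless $b\le a$. Here $F_i(a)$
is spanned by the generators of degree $a$. The \emph{$k$-th axis complex}
keeps only the blocks for which $a-b$ is a multiple of $\ep_k$. It is the
fibre of $F$ at the $k$-th coordinate point.

\begin{lemma}\label{LemAxis}
A complex $F_0\leftarrow\dots\leftarrow F_n$ resolves an artinian module if
and only if its $n$ axis complexes are exact.
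\end{lemma}

\begin{proof}
A point is outside the support of the homology if and only if the fibre
there is exact. This support is a union of coordinate subspaces. So the axis
complexes are exact if and only if the homology has finite length, and then
$F$ is acyclic by the acyclicity lemma \cite{PS}.
\end{proof}

In a resolution of type $(1,2,1,\dots,1)$ of an artinian module, this gives:
\begin{enumerate}
\item[(A1)] Each block $F_1(a+\ep_k)\to F_0(a)$ is surjective.
\item[(A2)] If $F_0(b-\ep_k)=0$, then $F_2(b+2\ep_k)\to F_1(b)$ is
surjective.
\end{enumerate}

\subsection{The types $(e_1,e_2,1,\dots,1)$}
In this subsection the degrees are integral. For a multidegree $c$, consider
the bipartite graph on the generators of $F_0$ and $F_1$ of degree $\le c$,
where $a$ and $b$ are joined if $a\le b$. We call it the \emph{graph at $c$}.

\begin{proposition}\label{PropHall}
Let $F_0,F_1$ be free modules generated in total degrees $d_0,d_1$. They
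begin a resolution of type $(e_1,e_2,1,\dots,1)$ of an artinian module if
and only if the graph at $c$ has a perfect matching whenever $|c|=d_2-1$. In
this case a general map $\phi:F_1\to F_0$ will do. The diagram is a linear
function of $(B_0,B_1)$, which commutes with translations and does not
depend on $\kk$.
\end{proposition}

\begin{proof}
A module with such a resolution vanishes above degree $d_n-n=d_2-2$, and has
no second syzygies below degree $d_2$. So $\phi$ is bijective in degree
$d_2-1$.

Conversely, suppose $\phi$ is bijective in this degree, and let
$M=\coker\phi$. Then $M$ vanishes above degree $d_2-2$, so $\Tor_i(M,\kk)$
vanishes above degree $d_2-2+i$. Also $\phi$ is injective below degree
$d_2$, so for $i\ge2$ the same $\Tor$ vanishes below degree $d_2-2+i$. Thus
the resolution is pure. Its diagram is determined by the Hilbert function of
$M$, which is the truncation of that of $F_0$ minus that of $F_1$.

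Finally, the allowed entries of $\phi$ are independent. So a general $\phi$
is bijective in degree $c$ if and only if the graph at $c$ has a perfect
matching.
\end{proof}

By Hall's marriage theorem, these cones are therefore defined by explicit
linear conditions. Consider the type $(1,2,1,\dots,1)$, with total degrees
$1,2,4,5,\dots,n+2$. Let $h_j$ and $\sigma_j$ be the complete and elementary
symmetric polynomials, and write $h_j(I)$, $\sigma_j(I)$ when only the
variables $t_k$, $k\in I$, are used. Suppose $(B_0,B_1)=(ph_1,ph_2)\ge0$.

The graph at $c$, for $|c|=3$, has its $F_1$-vertices in the degrees
$c-\ep_k$. Hall's condition for the $F_0$-vertices all of whose neighbours
have $k\in I$ says that the coefficient of $t^c$ in $pf_I$ is nonnegative,
where, with $J$ the complement of $I$,
\begin{equation}\label{EqHall}
f_I=h_2\,h_1(I)-h_1\,h_2(I)=h_1(J)\,\sigma_2(I)+h_1(I)\,h_2(J).
\end{equation}
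For $J=\emptyset$ this is zero, so the two sides of the graph have equal
size. For $I=\{k\}$ it is $t_kh_2(J)$, and for $J=\{k\}$ it is
$t_k\sigma_2$.

Since $f_I\ge0$, there is a resolution $E$ with $(B_0,B_1)=(h_1,h_2)$. We
denote its diagram by $s$. It is also the diagram of the equivariant
resolution of \cite{EFW}.

\subsection{Subspace arrangements}
A \emph{pattern} is a set $\cZ$ of pairs $(i,j)$ with $1\le i<j\le N$. An
integer vector $(w,r)=(w,r_1,\dots,r_N)$ is \emph{admissible} if there are
subspaces $U_i\subseteq\kk^w$ of dimensions $r_i$ with
\[ U_j\cap\sum_{i:(i,j)\in\cZ}U_i=0\qquad\text{for all }j. \]
Equivalently, there are maps $a_i:\kk^{r_i}\to\kk^w$ and
$c_j:\kk^w\to\kk^{r_j}$ with
\begin{equation}\label{EqPattern}
c_ia_i=\id,\qquad c_ja_i=0\quad\text{for }(i,j)\in\cZ.
\end{equation}

\begin{proposition}\label{PropStaudt}
From $\Lambda$ and $y$ one can compute a pattern and an injective linear map
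$\ell:\ZZ^{l+1}\to\ZZ^{N+1}$ such that, over every field,
$\ell(v,v_1,\dots,v_l)$ is admissible if and only if $(v,v_1,\dots,v_l)$ is
a rank vector.
\end{proposition}

\begin{proof}
Patterns can express two kinds of conditions. To make a sum of subspaces
have dimension at most $d$, append a subspace of dimension $w-d$ which must
meet it trivially. To make a sum direct, append copies of its terms, each of
which must meet the sum of the previous copies trivially. Then make each
copy equal to its original by a condition of the first kind.

Present $\Lambda$ by a finite set of symbols containing $0$, $1$ and the
$y_i$, and by relations of the form $z=y+x'x$. Include $x=0+1\cdot x$ and
$x=0+x\cdot1$ for every symbol $x$. Put $w=3v$, and take subspaces
$V_1,V_2,V_3$ of dimension $v$ with direct sum.

For each $x$ and $a<b$ take a subspace $\Gamma_{ab}(x)$ of dimension $v$,
with $\Gamma_{ab}(0)=V_a$. Require $\Gamma_{ab}(x)+V_b$ to be direct and
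$\dim(\Gamma_{ab}(x)+V_a+V_b)\le2v$. Then $\Gamma_{ab}(x)$ is the graph of a
map $-x_{ab}:V_a\to V_b$. Require $\Gamma_{12}(1)+V_1$ and
$\Gamma_{23}(1)+V_2$ to be direct, and use the isomorphisms $1_{12}$ and
$1_{23}$ to identify the three spaces.

For each relation $z=y+x'x$ take a subspace $\Delta$ of dimension $v$, and
require each of
\[ \Delta+\Gamma_{12}(x)+V_3,\qquad \Delta+\Gamma_{13}(y)+V_2,\qquad
   \Delta+\Gamma_{23}(x')+\Gamma_{13}(z) \]
to have dimension at most $2v$. The first two conditions say that $\Delta$
consists of the vectors $(\xi,-x_{12}\xi,-y_{13}\xi)$. The third then says
that $z_{13}=y_{13}+x'_{23}x_{12}$. In particular $x_{12}=x_{13}=x_{23}$ for
all $x$, and the solutions correspond to $\kk\otimes\Lambda$-modules of
dimension $v$.

Finally, $\rank y_i\le v_i$ says that
$\dim(\Gamma_{12}(y_i)+V_1)\le v+v_i$, and $\rank y_i\ge v_i$ says that
$\Gamma_{12}(y_i)$ contains a subspace of dimension $v_i$ whose sum with
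$V_1$ is direct. All the dimensions used are linear forms in $v$ and the
$v_i$, and they include $v$ and each $v_i$.
\end{proof}

\section{The diagram of a pattern}\label{SecCone}

In this section and the next $n\ge4$, and the type is $(1,2,1,\dots,1)$ with
fractional degrees. We display only the first four coordinates of a vector
when the others are zero.

\subsection{A defective diagram}
Put $\eta=\half(\ep_1+\ep_2)$ and $\omega=2\ep_4+\eta$. We need the degrees
\[ \gamma_1=\omega-2\ep_1,\qquad \gamma=\omega-\ep_1-\ep_2,\qquad
   \gamma_2=\omega-2\ep_2 \]
of total degree $1$, and the degrees
\[ \rho_0=\omega-2\ep_1+\ep_2,\qquad \rho_k=\omega-\ep_k\quad(k=1,2,4) \]
of total degree $2$.

\begin{lemma}\label{LemDefect}
There is a Laurent polynomial $p$ of degree $0$, with integer coefficients
and exponents in $\eta+\ZZ^n$, with the following properties.
\begin{enumerate}
\item[a.] We have $ph_1\ge0$, $ph_2\ge0$ and $pf_I\ge0$ for all $I$, except
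that $t^\omega$ has coefficient $-1$ in $pf_{\{1,2\}}$.
\item[b.] The coefficients of $ph_1$ at $\gamma_1,\gamma,\gamma_2$ are $1$.
Those of $ph_2$ at $\rho_1,\rho_2$ are $1$, and that at $\rho_4$ is
positive.
\item[c.] The coefficients of $ph_1$ at $\rho_0-\ep_1$ and $\rho_4-\ep_2$
vanish, and so does that of $ph_2$ at $\ep_2+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\ep_1+2\ep_3$. Define a function $q$ on the $z\in\ZZ^n$ with
$|z|=3$ as follows. Put
\[ q(\zeta)=-1,\qquad q(2\ep_1+\ep_3)=q(\ep_1+2\ep_2)=1, \]
and $q(z)=0$ for the other $z\in\NN^n$ with $z_1+z_2>0$. For the remaining
$z$, put $q(z)=1$ if $z_1\le2$, $z_4\le1$ and $z-\zeta\in[-2,2]^n$, and
$q(z)=0$ otherwise. Let $p=\sum q(z)t^{\omega-z}$.

If the nonzero coefficients of $f$ are all $1$, the coefficient of
$t^{\omega-u}$ in $pf$ is the sum of $q$ over $u+\supp f$. For $f=h_1$ and
$f=h_2$ this is $\sum_{z\ge u}q(z)$. Part b follows by inspection, using
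$q(2\ep_3+\ep_4)=1$ for the last claim. Part c follows by taking
$u=3\ep_1-\ep_2$, $\ep_2+\ep_4$ and $2\ep_4-\ep_2$. Part b also gives the
coefficient $1+1-3=-1$ in part a.

For the rest of part a it suffices to consider the polynomials
\[ h_1,\qquad \sigma_2,\qquad h_2(J)\ \text{ with }|J|=n-1,\qquad
   f_I\ \text{ with }2\le|I|\le n-2, \]
since $h_2=t_kh_1+h_2(J)$ when $J$ is the complement of $k$. Let $f$ be one
of these. Its nonzero coefficients are $1$ and its exponents are at most
$2$. We must show that if $u+\supp f$ contains $\zeta$, then it contains a
point where $q=1$, unless $f=f_{\{1,2\}}$ and $u=0$. Note that $u\le\zeta$.

Suppose $u_k<0$ for some $k$. Since $n\ge4$, the polynomial $f$ has a
squarefree monomial $t^{z'}$ not involving $t_k$. Then $z=u+z'$ is not in
$\NN^n$, and $z_1\le2$, $z_4\le1$, $z-\zeta\in[-2,1]^n$. So $q(z)=1$.

Suppose $u\ge0$. The following table lists all cases, with a point of
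$u+\supp f$ where $q=1$.
\[
\begin{array}{l|l|l}
f & u & \text{point}\\ \hline
h_1 & 2\ep_3 & 3\ep_3\\
h_1 & \ep_1+\ep_3 & 2\ep_1+\ep_3\\
\sigma_2 & \ep_3 & 2\ep_3+\ep_4\\
h_2(J),\ 1,3\in J & \ep_3 & 3\ep_3\\
h_2(J),\ 1,3\in J & \ep_1 & 2\ep_1+\ep_3\\
h_2(J),\ 1\notin J & \ep_1 & \ep_1+2\ep_2\\
f_I,\ 1\in I,\ 3\notin I & 0 & 2\ep_3+\ep_j\ \text{ with }j\in I,\ j\ge4
\end{array}
\]
In the last line such a $j$ exists unless $I=\{1,2\}$.
\end{proof}

Let $\pi$ be the permutation $(1\,3)(2\,4)$ of the coordinates, and let
$p'=\pi(p)$.

\subsection{Placing the layers}
Fix a pattern $\cZ$. Put $L=N+1$ and let $m>4L^2$ be even. Let $\cB$ consist
of two symbols $+,-$ and the pairs $(i,j)\in\{1,\dots,N\}^2$ not in $\cZ$,
which we write as $ij$. For $b\in\cB$ define $\delta_b\in\frac1m\ZZ^n$ by
\begin{align*}
m\delta_{ii}&=(Li,\,-Li,\,Li,\,-Li),\\
m\delta_{ij}&=(Lj+L-i,\,-Lj+i,\,Li-j,\,-Li-L+j)\qquad(i\ne j),\\
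m\delta_{\pm}&=\pm(L^2,\,L^2,\,-L^2,\,-L^2).
\end{align*}
These vectors have total degree $0$ and coordinates in
$(-\frac14,\frac14)$. Write $b\ge_Ib'$ if $\delta_b\ge\delta_{b'}$ in the
coordinates in $I$.

\begin{lemma}\label{LemPos}
\begin{enumerate}
\item[a.] The $\delta_b$ have distinct first coordinates and distinct third
coordinates.
\item[b.] The element $+$ is the greatest for $\ge_{12}$ and the least for
$\ge_{34}$. The opposite holds for $-$.
\item[c.] Among the pairs, the only strict relations for these two orders
are $ij>_{12}jj$ and $ii>_{34}ij$, where $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts a and b follow from $1\le i,j<L$. The first two coordinates of
$m\delta_{ij}$ add up to $0$ if $i=j$, and to $L$ otherwise. So by part a, a
strict relation for $\ge_{12}$ has the form $ij>_{12}j'j'$ with $i\ne j$.
This holds exactly when $j'=j$. The order $\ge_{34}$ is analogous.
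\end{proof}

Given $(w,r)$, put $w_+=w$, $w_-=\sum r_i$ and $w_{ij}=r_i$. Define
\begin{equation}\label{EqBeta}
\beta(w,r)=\Big(\sum_{b\in\cB}w_b\,t^{\delta_b}
   +\sum_{i=1}^N r_i\,t^{\delta_{ii}}(p+p')\Big)\cdot s.
\end{equation}
This is an injective linear function of $(w,r)$. The summands
$w_bt^{\delta_b}s$, $r_it^{\delta_{ii}}ps$ and $r_it^{\delta_{ii}}p's$ are
supported on distinct cosets of $\ZZ^n$. We call them the \emph{layers}
$E_b$, $D_i$ and $D'_i$.

\begin{theorem}\label{ThmKey}
For an integer vector $(w,r)$, the diagram $\beta(w,r)$ is the Betti diagram
of an artinian module if and only if $(w,r)$ is admissible.
\end{theorem}

We prove the direction ``only if'' now, and the converse in Section
\ref{SecExist}.

\subsection{From resolutions to arrangements}\label{SubNec}
Let $F$ be a resolution with diagram $\beta(w,r)$. Then $w,r\ge0$. Each
degree in $F$ is the sum of a \emph{coarse degree} in $\half\ZZ^n$ and the
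shift $\delta_b$ of its layer. If one degree is at most another, then the
same holds for their coarse degrees. It also holds for their shifts, in
every coordinate where the coarse degrees agree. We name a degree by its
coarse degree and its layer.

For a degree $c$ of $F_2$ and a degree $g$ of $F_0$ we have
\begin{equation}\label{EqRow}
\sum_{g\le a\le c}\partial(g,a)\,\mu(a)=0,\qquad\text{where }
\mu(a)=\partial(a,c).
\end{equation}
In the tables below we list the $a$ between $g$ and $c$ for which $F_1(a)$
may be nonzero. They are found from two facts. In a layer $E_b$ the coarse
degrees of $F_1$ are the $\ep_k+\ep_l$. In a layer $D_i$ the coarse degree
$\ep_2+\eta$ does not occur, by Lemma \ref{LemDefect}c. We also use that by
(A1), a square block from $F_1(g+\ep_k)$ to $F_0(g)$ is invertible.

\medskip\noindent\emph{Step 1. The layer $D_i$ uses $E_{ii}$.}
Let $c=\omega+\ep_2=(\half,\frac32,0,2)$ in $D_i$. We take degrees $g$ in
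$D_i$ and $E_{ii}$ with the same third coordinate as $c$. By Lemma
\ref{LemPos}a, no other layer has this third coordinate. We get
\[
\begin{array}{l|l}
g & a\\ \hline
\gamma_1=(-\frac32,\half,0,2) & \rho_0,\ \rho_1\\
\gamma_2=(\half,-\frac32,0,2) & \rho_2\\
\gamma=(-\half,-\half,0,2) & \rho_1,\ \rho_2,\ 2\ep_4\\
\ep_2 & \ep_2+\ep_4\\
\ep_4 & \ep_2+\ep_4,\ 2\ep_4,\ \rho_4.
\end{array}
\]
All spaces here have dimension $r_i$, except possibly those at $\rho_0$ and
$\rho_4$. Since $c=\rho_0+2\ep_1$, the map $\mu(\rho_0)$ is surjective by
(A2) and Lemma \ref{LemDefect}c. So is $\partial(\gamma_1,\rho_0)$, by (A1).

Now apply \eqref{EqRow} line by line. The first line shows that
$\mu(\rho_1)$ is surjective, and the second that $\mu(\rho_2)=0$. By the
third, $\partial(\gamma,2\ep_4)$ is invertible and $\mu(2\ep_4)$ is
surjective. The fourth gives $\mu(\ep_2+\ep_4)=0$, and then by the fifth
$\partial(\ep_4,\rho_4)$ is surjective.

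The same argument applies to $D'_j$ after permuting the coordinates by
$\pi$. We retain two facts:
\begin{enumerate}
\item[(i)] The block from $\rho_4$ in $D_i$ to $\ep_4$ in $E_{ii}$ is
surjective.
\item[(ii)] The block from $2\ep_2$ in $E_{jj}$ to $\pi\gamma$ in $D'_j$ is
invertible.
\end{enumerate}

\medskip\noindent\emph{Step 2. An equation between $D_i$ and $D'_j$.}
Now let $c=\rho_4+2\ep_2=(\half,\frac52,0,1)$ in $D_i$. By (A2) and Lemma
\ref{LemDefect}c, the block $\mu(\rho_4)$ into $D_i$ is surjective. For
$g=\ep_4$ in $E_{ii}$, the sum \eqref{EqRow} involves only $\rho_4$ in $D_i$
and $\ep_2+\ep_4$ in $E_{ii}$. By (i) we get:
\begin{enumerate}
\item[(iii)] The block from $c$ to $\ep_2+\ep_4$ in $E_{ii}$ is surjective.
\end{enumerate}
Next we let $g$ and $a$ range over all layers. The possible coarse degrees
are
\[
\begin{array}{l|l}
g & a\\ \hline
\pi\gamma_1=(0,2,-\frac32,\half) & \pi\rho_1=(0,2,-\half,\half)\\
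\pi\gamma=(0,2,-\half,-\half) & \pi\rho_1,\ 2\ep_2\\
\ep_2 & \ep_2+\ep_4,\ 2\ep_2.
\end{array}
\]
A nonzero block from $\pi\rho_1$ in $D'_{j'}$ to $\pi\gamma_1$ in $D'_j$
requires $j'j'\ge_{12}jj$, so $j'=j$. That block is invertible. Hence the
first line gives $\mu(\pi\rho_1)=0$ in every layer $D'_j$.

Collect the blocks over all the layers $E_b$ into matrices, as follows.
\begin{itemize}
\item $A_i$ and $A_i'$ go from $c$ to $\ep_2+\ep_4$ and to $2\ep_2$.
\item $Y$ and $Z$ go from $\ep_2+\ep_4$ and from $2\ep_2$ to $\ep_2$.
\item $C_j$ goes from $2\ep_2$ to $\pi\gamma$ in $D'_j$.
\end{itemize}
The last two lines of the table say that $C_jA'_i=0$ and $YA_i+ZA'_i=0$. A
nonzero block of $Y$ from $b$ to $b'$ requires $b\ge_{123}b'$, and one of
$Z$ requires $b\ge_{134}b'$. The diagonal blocks of both are invertible. So
$Z$ is invertible, $Z^{-1}$ satisfies the same support condition as $Z$, and
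\begin{equation}\label{EqMain}
C_jZ^{-1}YA_i=0\qquad\text{for all }i,j.
\end{equation}

\medskip\noindent\emph{Step 3. Reading off the arrangement.}
The left side of \eqref{EqMain} is a sum over chains
\[ ii\ \ge_{34}\ b\ \ge_{123}\ b'\ \ge_{134}\ b''\ \ge_{12}\ jj. \]
We claim that $b=b'=b''$ when $i\le j$. The first and third coordinates
weakly decrease along $b,b',b''$. So by Lemma \ref{LemPos}, if one of the
three is $+$, then all are. None of them is $-$, since $b'=-$ would imply
$b=-$.

Otherwise $b=il$ for some $l$, and we use Lemma \ref{LemPos}c. If $b'\ne b$,
then $b'=ll$, and the third coordinates give $l<i$. Then $b''=lj$, and the
first coordinates give $j\le l$. If $b'=b\ne b''$, then $b=ii$ and $b''=ij$,
and the first coordinates give $j<i$. In both cases $j<i$, which proves the
claim.

So for $i\le j$ the only terms are $b=+$ and, if $(i,j)\notin\cZ$, the term
$b=ij$. Let $a_i$ be the $+$ component of $A_i$, and let $c_j$ be the $+$
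component of $C_j$ composed with $Z_{++}^{-1}Y_{++}$. These maps pass
through a space of dimension $w$. We get $c_ja_i=0$ for $(i,j)\in\cZ$.
Moreover $c_ia_i$ is minus the term $b=ii$, which maps onto a space of
dimension $r_i$ by (ii) and (iii). Composing $a_i$ with a right inverse of
$c_ia_i$, we obtain \eqref{EqPattern}. Thus $(w,r)$ is admissible.\qed

\section{Existence of resolutions}\label{SecExist}

We first repair one defective layer with one copy of $E$, and check that
this changes the differential of $E$ very little. We then glue such
resolutions along a solution of \eqref{EqPattern}.

\subsection{Resolutions on two cosets}
Let $R=\kk[y_1,y_2,x_3,\dots,x_n]$, where in this subsection
$y_k=x_k^{1/2}$.

\begin{lemma}\label{LemTwo}
Let $\tilde p$ have degree $0$ and exponents in $\ZZ^n\cup(\eta+\ZZ^n)$. Let
$\phi:F_1\to F_0$ be a map of free $R$-modules with Betti polynomials
$\tilde ph_2$ and $\tilde ph_1$. If $\phi$ is bijective in total degree
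$7/2$, then $M=\coker\phi$ is artinian with Betti diagram $\tilde p\cdot s$.
\end{lemma}

\begin{proof}
Modulo $y_1$ there are no blocks between the two cosets. So $M/y_1M$ is a
direct sum of two modules, each extended from a module over
$\kk[x_2,\dots,x_n]$ generated in total degree $1$. On such a module $y_2$
is injective from degree $3$ to degree $7/2$. Hence $M/y_1M$ vanishes in
degree $3$, and so in all degrees $\ge3$. It follows that $M$ vanishes in
all degrees $\ge7/2$.

Let $H_0,H_1,H_2$ be the Koszul homology of $y_1,y_2$ on $M$. By the above,
they vanish in degrees $\ge3$, $\ge4$ and $>4$ respectively. In degrees
$\le7/2$ the map $\phi$ is injective, so there the $H_j$ are the homology of
$\phi\otimes R/(y_1,y_2)$. This complex lives in integer total degrees.
Thus $H_j$ lives in integer total degrees $\le j+2$.

Taking Koszul homology for the remaining variables, we see that
$\Tor_i(M,\kk)$ lives in integer total degrees $\le i+2$. Since $\phi$ is
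injective below degree $4$, the resolution is pure with total degrees
$1,2,4,5,\dots,n+2$.

Its diagram is determined by the Hilbert function of $M$, which is a
truncation of that of $F_0$ minus that of $F_1$. This is linear in
$\tilde p$ and commutes with translations. For $\tilde p=1$ it is the
Hilbert function of the module resolved by $E\otimes R$. So the diagram is
$\tilde p\cdot s$.
\end{proof}

\begin{lemma}\label{LemRepair}
There are resolutions $(E,d)$, $G=E\oplus D$ and $G'=E\oplus D'$ of artinian
modules, with diagrams $s$, $(1+p)s$ and $(1+p')s$, where the sums are sums
of graded vector spaces, such that the following holds. The parts of the
differentials of $G$ and $G'$ from $E$ to $E$ are $d+h$ and $d+h'$, where
$h$ is divisible by $x_1x_2$ and $h'$ by $x_3x_4$.
\end{lemma}

\begin{proof}
\emph{1. The presentation.} Let $\phi_E$ be a general map with Betti
polynomials $h_1,h_2$, and let $\phi_D$ be a general map with Betti
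polynomials $ph_1,ph_2$. To their direct sum add a general block $u$ from
$\rho_4$ to $\ep_4$, and a general entry $v$ from $2\ep_4$ to $\gamma$.
These are allowed, as $\rho_4=\ep_4+\eta$ and $\gamma=2\ep_4-\eta$.

We check the hypothesis of Lemma \ref{LemTwo}. Let $|c|=7/2$. Rounding $c$
down to the two cosets gives degrees $c_E$ and $c_D$ of total degree $3$. If
$c_D\ne\omega$, the graphs of $\phi_E$ at $c_E$ and of $\phi_D$ at $c_D$
both have perfect matchings, by Lemma \ref{LemDefect}a.

Let $c_D=\omega$. Then $c_E=2\ep_4+\ep_k$ with $k=1$ or $2$. In the graph of
$\phi_D$ at $\omega$, Hall's condition fails only for the set
$\{\gamma_1,\gamma,\gamma_2\}$, which has two neighbours. If we add an edge
from $\gamma$ to a vertex of degree $\rho_4$, there is a perfect matching,
and it must use this edge. Replace that edge by the three edges
\[ (\gamma,\,2\ep_4),\qquad(\ep_4,\,\rho_4),\qquad(\ep_k,\,\ep_k+\ep_4). \]
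This gives a perfect matching for the whole map in degree $c$.

So our map is bijective in degree $7/2$, and its cokernel has a minimal
resolution $G$ with diagram $(1+p)s$. By generality, $\phi_D$ is bijective
in every degree of $\eta+\ZZ^n$ of total degree $3$ other than $\omega$.
Also $\phi_E$ extends to a resolution $(E,d)$. Applying $\pi$ we get $G'$,
and a general $\phi_E$ serves for both.

\emph{2. The second syzygies.} Let $\bar d$ be the part of the differential
of $G$ between generators with degrees in $\ZZ^n$. Then $\bar d_1=d_1$. Take
a generator of $G_2$ of degree $c\in\ZZ^n$, and write its boundary as
$\lambda+\mu$, with $\lambda$ in $E_1$ and $\mu$ in $D_1$. Then
\[ \phi_E\lambda+u\mu=0,\qquad v\lambda+\phi_D\mu=0. \]
We claim that $\lambda$ is congruent modulo $x_1x_2$ to a cycle of $E$.

If $c\not\ge\rho_4$, then $u\mu=0$. If $c\not\ge2\ep_4$, then $v\lambda=0$
and $c-\eta\ne\omega$, so $\mu=0$. In both cases $\lambda$ is a cycle.
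Otherwise $c=2\ep_4+\ep_1+\ep_2$. Then $u\mu$ is a multiple of the generator
of degree $\ep_4$, and so it is a scalar times the boundary of $x_1x_2$
times the generator of degree $2\ep_4$. This proves the claim.

\emph{3. The higher syzygies.} We show by induction on $i\ge2$ that, after a
change of basis, $\bar d_i\equiv d_i$ modulo $x_1x_2$. First,
$\bar d_i\equiv d_i\theta_i$ for some constant map $\theta_i$ preserving
degrees. For $i=2$ this is the claim above. For $i>2$, note that all blocks
between the two cosets are divisible by $y_1y_2$, so that
$\bar d^{\,2}\equiv0$. Then use that $E/x_1x_2E$ is exact in homological
degrees $\ge2$.

If $\theta_i$ killed a nonzero combination of generators, this would be a
cycle of $G/y_1G$. That complex is minimal and exact in homological degrees
$\ge2$, so this is impossible. Hence $\theta_i$ is injective. It is
bijective by the Betti numbers, and it gives the change of basis. The proof
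for $G'$ is the same.
\end{proof}

\subsection{Gluing}
Let $(w,r)$ be admissible, with maps $a_i,c_j$ as in \eqref{EqPattern}. Put
\[ U=\bigoplus_i\kk^{r_i},\qquad W=\bigoplus_{b\in\cB}W_b,\qquad
   W_+=\kk^w,\quad W_-=U,\quad W_{ij}=\kk^{r_i}. \]
Define $A,A':U\to W$ and $C,C':W\to U$ by the following components, all
others being zero.
\begin{itemize}
\item $A$ maps $\kk^{r_i}$ identically to each $W_{ij}$, and by $a_i$ to
$W_+$.
\item $A'$ maps $\kk^{r_j}$ by $-\id$ to $W_{jj}$, and by the inclusion to
$W_-$.
\item $C$ maps $W_{ii}$ identically to $\kk^{r_i}$, and $W_-$ identically to
$U$.
\item $C'$ maps $W_{ij}$ by $-c_ja_i$ and $W_+$ by $c_j$ to $\kk^{r_j}$.
\end{itemize}
By \eqref{EqPattern} we have
\begin{equation}\label{EqAC}
CA=C'A'=\id,\qquad CA'=C'A=0.
\end{equation}
Give $W_b$ the degree $\delta_b$, and give $\kk^{r_i}\subseteq U$ the degree
$\delta_{ii}$. By Lemma \ref{LemPos}, the maps $A$ and $C$ do not increase
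the third and fourth coordinates, and $A'$ and $C'$ do not increase the
first and second.

Write the differential of $G$ as $(d+h)+d_D+\mathbf u+\mathbf v$, with
$d_D:D\to D$, $\mathbf u:D\to E$ and $\mathbf v:E\to D$. Do the same for
$G'$. On the graded vector space
\[ F=(E\otimes W)\oplus(D\otimes U)\oplus(D'\otimes U) \]
define
\begin{align*}
\partial=d\otimes1&+h\otimes AC+d_D\otimes1+\mathbf u\otimes A
   +\mathbf v\otimes C\\
   &+h'\otimes A'C'+d_{D'}\otimes1+\mathbf u'\otimes A'+\mathbf v'\otimes C'.
\end{align*}

\begin{proof}[End of the proof of Theorem \ref{ThmKey}]
The diagram of $F$ is $\beta(w,r)$. By \eqref{EqAC},
\[ W=\im A\oplus\im A'\oplus(\ker C\cap\ker C'). \]
So if we forget the degrees, $F$ is a direct sum of copies of $G$, $G'$ and
$E$. Hence $\partial^2=0$.

Next, $\partial$ does not increase any coordinate. Indeed $h$, $\mathbf u$
and $\mathbf v$ increase no coordinate, and lower each of the first two by
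at least $\half$. The maps $AC$, $A$ and $C$ change these two by less than
$\half$, and increase no other coordinate. The primed terms are symmetric.
So $F$ is a complex of multigraded free modules.

A block of an axis complex changes the degree by an integer multiple of some
$\ep_k$, so it stays within one layer. On a layer $E_b$ the axis complexes
are sums of copies of those of $E$, since $h$ and $h'$ are divisible by two
variables. On $D_i$ and $D'_i$ they are sums of direct summands of those of
$G$ and $G'$. All of these are exact, so $F$ resolves an artinian module by
Lemma \ref{LemAxis}. It is minimal, since its terms have distinct total
degrees.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
Take $\cZ$ and $\ell$ from Proposition \ref{PropStaudt}, and let
$\Phi=\beta\circ\ell$, with all degrees multiplied by $m$. Then $\Phi(v)$ is
in the cone if and only if $\Phi(\nu v)$ is a Betti diagram for some $\nu>0$
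with $\nu v$ integral. By Theorem \ref{ThmKey} and Proposition
\ref{PropStaudt}, this holds if and only if some such $\nu v$ is a rank
vector.
\end{proof}

\begin{proof}[Proof of Corollary B]
a. Every recursively enumerable set is Diophantine \cite{Ma}, and every
integer has the form $a^2+b^2-c^2$ with $a,b,c$ positive integers. So there
is an integer polynomial $Q$ such that $N\in\Sigma$ if and only if
$Q(N^2,N_2^2,\dots,N_k^2)=0$ has a solution in positive integers
$N_2,\dots,N_k$.

Let $\Lambda$ be generated by $k+1$ mutually commuting
$\mathfrak{sl}_2$-triples $(X_\nu,H_\nu,Y_\nu)$, $\nu=0,\dots,k$, with the
further relations
\[ \Omega_0=\Omega_1,\qquad Q(\Omega_1,\dots,\Omega_k)=0,\qquad
   \text{where }\Omega_\nu=(H_\nu+1)^2+4Y_\nu X_\nu. \]
The Casimir element $\Omega$ acts as $N^2$ on the irreducible
$\mathfrak{sl}_2$-module of dimension $N$. So the finite dimensional
$\kk\otimes\Lambda$-modules are the direct sums of tensor products of
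irreducible modules of dimensions $N,N,N_2,\dots,N_k$, taken over the
solutions of our equation.

With $y=(X_0,X_0X_1)$, the cone $K(\Lambda,y)$ is therefore generated by the
vectors $(N^2,N(N-1),(N-1)^2)$ for $N\in\Sigma$. A change of basis turns
these into $(1,N,N^2)$, and we apply Theorem A.

Since the parabola is strictly convex, $(1,N,N^2)$ is in this cone only if
$N\in\Sigma$. So membership is undecidable if $\Sigma$ is not recursive. As
$\Sigma$ is then infinite, $(0,0,1)$ is in the closure of the cone but not
in the cone.

b. By Slobodskoi's theorem \cite{Sl}, it is undecidable whether a given
element $g$ of a given finitely presented group is nontrivial in some finite
quotient. Let $\Lambda$ be the group ring and $y=g-1$.

If $g$ is nontrivial in a finite quotient, then $y$ has rank at least half
the dimension on the regular representation of that quotient. Adding trivial
summands gives $(2,1)\in K(\Lambda,y)$. Conversely, if
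$(2,1)\in K(\Lambda,y)$, then $g$ is nontrivial in a finitely generated
linear group, and such groups are residually finite \cite{Mal}.

c. Let $\nu$ be the product of the primes. Take $l=0$, and take
$\Lambda=\ZZ/\nu$ or $\Lambda=\ZZ[1/\nu]$. Then $\Phi(1)$ is in the cone if
and only if $\kk\otimes\Lambda\ne0$.
\end{proof}

\section{The cones in three variables}\label{SecThree}

Let $n=3$. As before we divide the degrees by $m$, so that exponents lie in
$\frac1m\ZZ^3$.

\begin{theorem}\label{ThmThree}
Over any field, $P(m,2m,m)$ consists of the diagrams $p\cdot s$ such that
$pf\ge0$ for each of the five polynomials
\[ t_1+t_2+t_3,\qquad t_1t_2+t_1t_3+t_2t_3,\qquad
   t_i^2+t_it_j+t_j^2\quad(i<j). \]
It has infinitely many extremal rays up to translation.
\end{theorem}

\begin{proof}
By \cite[Section 1]{Fl}, every diagram of this type which satisfies the
multigraded Herzog--K\"uhl equations has the form $p\cdot s$. This applies
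to Betti diagrams over any field. The module resolved by $E$ has Hilbert
series $h_1+\sigma_2$, so $s_3=t_1t_2t_3\sigma_2$. The inequalities
therefore say that $B_0\ge0$, $B_3\ge0$ and $B_1-t_kB_0\ge0$, and the last
of these holds by (A1).

Conversely, the inequalities hold for $p$ if and only if they hold for its
homogeneous parts on each coset of $\ZZ^3$. By \eqref{EqHall} they are
Hall's conditions for these parts, so Proposition \ref{PropHall} applies. In
particular the cone is a direct sum of copies of $P(1,2,1)$, and we may take
$m=1$.

View a $p$ of degree $0$ as a function on the triangular lattice. The
inequalities say that its sum is nonnegative over every unit triangle and
over any three consecutive collinear points. The diagrams supported in a
given finite set form a pointed polyhedral face. So every element of the
cone is a sum of extremal ones.

Let $a_j=j(\ep_1-\ep_2)$. For $0\le j<3N$ put $p(a_j)=-1,1,0$ according as
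$j\equiv0,1,2$ modulo $3$. Put $p=1$ at all other points within distance two
of these, and $p=0$ elsewhere. Each triangle or triple contains at most one
value $-1$, and if it does, it also contains a value $1$. So $p\cdot s$ is
in the cone.

The sum of $p$ over $a_j,a_{j+1},a_{j+2}$ is zero for $0\le j\le3N-3$. The
same then holds for each extremal summand of $p$, so each summand has period
$3$ on this segment. Some summand is negative at $a_0$, and hence also at
$a_{3N-3}$. Thus there are extremal rays with supports of arbitrarily large
diameter.
\end{proof}

Proposition \ref{PropHall} and its dual describe $P(e_1,e_2,e_3)$ whenever
$e_3=1$ or $e_1=1$. Our proof of Theorem A does not reach three variables,
because Lemma \ref{LemPos} uses two disjoint pairs of coordinates. This
leaves the following questions.

\begin{itemize}
\item For every type $(e_1,e_2,e_3)$, do the elements of the cone supported
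in a given finite set form a polyhedral cone?
\item For $n\ge4$, is membership undecidable already in $P(2,4,2,\dots,2)$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BEK} C.~Berkesch, D.~Erman, M.~Kummini, \emph{Three flavors of
extremal Betti tables}, arXiv:1207.5707.

\bibitem{BBK} H.~B.~Bjerkevik, M.~B.~Botnan, M.~Kerber, \emph{Computing the
interleaving distance is NP-hard}, arXiv:1811.09165.

\bibitem{BF} M.~Boij, G.~Fl{\o}ystad, \emph{The cone of Betti diagrams of
bigraded artinian modules of codimension two}, arXiv:1001.3238.

\bibitem{BS} M.~Boij, J.~S\"oderberg, \emph{Graded Betti numbers of
Cohen--Macaulay modules and the multiplicity conjecture}, J. London Math.
Soc. \textbf{78} (2008).

\bibitem{BC} B.~Bukh, C.~Cox, \emph{On a fractional version of Haemers'
bound}, IEEE Trans. Inform. Theory \textbf{65} (2019).

\bibitem{EE} D.~Eisenbud, D.~Erman, \emph{Categorified duality in
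Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math.
Soc. \textbf{19} (2017), 2657--2695.

\bibitem{EFW} D.~Eisenbud, G.~Fl{\o}ystad, J.~Weyman, \emph{The existence of
equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011),
905--926.

\bibitem{ES} D.~Eisenbud, F.-O.~Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22}
(2009), 859--888.

\bibitem{Fl} G.~Fl{\o}ystad, \emph{The linear space of Betti diagrams of
multigraded artinian modules}, arXiv:1001.3235.

\bibitem{Ha} W.~Haemers, \emph{On some problems of Lov\'asz concerning the
Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979),
231--232.

\bibitem{KY} L.~K\"uhne, G.~Yashfe, \emph{Representability of matroids by
$c$-arrangements is undecidable}, arXiv:1912.06123.

\bibitem{Mal} A.~I.~Malcev, \emph{On isomorphic matrix representations of
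infinite groups}, Mat. Sbornik \textbf{8} (1940), 405--422.

\bibitem{Ma} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press,
1993.

\bibitem{PS} C.~Peskine, L.~Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{Sl} A.~M.~Slobodskoi, \emph{Unsolvability of the universal theory
of finite groups}, Algebra i Logika \textbf{20} (1981), 207--230.

\end{thebibliography}
\end{document}
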